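\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{warning}[theorem]{Warning}

\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\sKTG}{{\mathit{sKTG}}}
\newcommand{\wTF}{{\mathit{wTF}}}
\newcommand{\wTFo}{{\mathit{wTF}^o}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\ftr}{{\mathfrak{tr}}}
\newcommand{\tder}{{\mathfrak{tder}}}
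\newcommand{\sder}{{\mathfrak{sder}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sol}{\operatorname{SolKV}}
\newcommand{\secsummary}[1]{\begin{quote}\small{\bf Section Summary. }#1\end{quote}}

\begin{document}

\title[Knotted Graphs, Foams and the Kashiwara-Vergne Problem]
{Knotted Graphs, Foams and All Solutions of the Kashiwara-Vergne Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bar-Natan and Dancso identified solutions of the Kashiwara-Vergne (KV) problem with homomorphic expansions of w-tangled foams. They also showed that an expansion of ordinary knotted trivalent graphs is compatible with an expansion of foams, provided that its associator is horizontal and that its value on one graph, the noose, is a prescribed one. They asked for a classification of all compatible pairs.

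We give this classification for group-like expansions. Every KV solution, symmetric or not, occurs in a compatible pair, and the pairs over a given solution form a torsor over an explicit group made of diagrams with at least two loops. Both hypotheses above are replaced by necessary and sufficient conditions, which involve only trees and one-loop diagrams. When these hold, the expansion of foams is unique. We also determine all possible values of the noose.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Signed knotted trivalent graphs map to orientable w-tangled foams, and the two classes together with this map form a single algebraic structure, $a\colon\sKTG\to\wTFo$. In this paper we classify its group-like homomorphic expansions. We build on the article~\cite{WKO2} of Bar-Natan and Dancso, whose sections we cite by their numbers in the revised edition. What we need from it is restated in Section~\ref{sec:setting}.

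\subsection{Motivation and earlier work}
The Kashiwara-Vergne problem~\cite{KV} was first solved by Alekseev and Meinrenken~\cite{AM}. Alekseev and Torossian~\cite{AT} then derived solutions from Drinfel'd associators, and explicit formulas followed in~\cite{AET}. In~\cite{WKO2} this is explained topologically. KV solutions correspond to homomorphic expansions $Z^w$ of $\wTFo$, associators give homomorphic expansions $Z^u$ of $\sKTG$, and the link between them is the \emph{compatibility} condition
\[ Z^w\circ a=\alpha\circ Z^u, \]
in which $\alpha$ is the map from chord diagrams to arrow diagrams induced by $a$.

The theorem of~\cite[Sec.~4.8]{WKO2} produces a compatible $Z^w$ under two hypotheses on $Z^u$. Its associator $\Phi$ must be made of horizontal chords, and its value $n$ on the noose must be $e^{-c/4}\nu^{1/2}$, where $c$ is a single chord and $\nu$ is the Kontsevich integral of the unknot. A footnote to that theorem asks for a classification of all compatible pairs in terms of KV solutions, and names two obstacles. It was not known how freely $n$ can be chosen, nor how much of horizontality is needed.

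The later topological constructions~\cite{WKO3,DHoR,DHLRS} also begin with horizontal chords. The KV solutions that come from horizontal associators are symmetric, and it is open whether they are all the KV solutions. In the opposite direction, the closest results known to us are at tree level. Alekseev and Torossian~\cite[Sec.~7]{AT} relate KV solutions to solutions of the pentagon equation in special automorphisms of a free Lie algebra. Dancso, Halacheva, Laplante-Anfossi, Robertson and Singh~\cite{DHLRS} obtain from a symmetric KV solution an invariant of parenthesized braids with values in tangential automorphisms. Neither construction gives a universal finite type invariant of ordinary knotted graphs.

\subsection{A brief overview}
From here on ``expansion'' means ``group-like homomorphic expansion''. There are three main results.
\begin{enumerate}
\item Theorem~\ref{thm:main} is the classification. \emph{Every} KV solution comes from a compatible pair, and there is an explicit bijection
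\[ \{\text{compatible pairs }(Z^u,Z^w)\}\ \cong\ \Sol\times\K. \]
Here $\K$ is the group of operators that insert diagrams with at least two loops at the vertices and into the chords of a chord diagram.

\item Theorem~\ref{thm:criterion} says how much of horizontality is needed. An expansion $Z^u$ has a compatible $Z^w$ if and only if the tree part of $\log\Phi$ is divergence free, the one-loop part of $\log\Phi$ is zero, and $\log n$ has the same one-loop part as $\frac12\log\nu$. The compatible $Z^w$ is then unique.

\item Theorem~\ref{thm:noose} says how freely the noose can be chosen. With the associator and the braiding fixed, $\log n$ can be changed by any series of connected diagrams with even numbers of legs, and by nothing else.
\end{enumerate}

The idea is as follows. Two KV solutions differ by a special automorphism, and special derivations are the same as unrooted trees. Trees are ordinary Jacobi diagrams, so they can be used to twist $Z^u$ at its vertices. This usually destroys horizontality, but it reaches every KV solution. For the converse we must decide which modifications of $Z^u$ can be followed on the w-side. Here it matters that $\alpha$ sends one-loop diagrams to wheels that are \emph{even} under reversal, whereas divergences of trees are \emph{odd}, so that the two can never cancel.

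Twisting, and the cohomological induction that goes with it, are due to Drinfel'd~\cite{Dr1} and were adapted to chord diagrams by Le and Murakami~\cite{LM}. Section~\ref{sec:twist} applies their method to $\sKTG$. Our treatment of the cap equation is a diagrammatic form of the argument in~\cite[Sec.~7]{AT}.

We do not prove that every KV solution is symmetric, nor that it comes from a \emph{horizontal} associator. These questions from~\cite{AT} remain open, and our results do not depend on their answers.

Section~\ref{sec:setting} fixes the setting, Section~\ref{sec:twist} compares expansions of $\sKTG$, and Section~\ref{sec:main} proves the first two results. Section~\ref{sec:odds} treats symmetric solutions, examples, and foams with wens.

\section{Diagrams, Foams and Graphs}\label{sec:setting}

\secsummary{We recall the spaces of diagrams and compute $\alpha$ on primitive elements. We then recall what is known about expansions of foams and of graphs.}

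\subsection{Spaces of diagrams}
We work over $\Q$ and complete all graded spaces. Products are read from bottom to top. Superscripts describe placement on strands and doubling: for instance, $X^{(12)3}$ is $X$ with its first strand doubled. Deletion of strand $i$ is $\epsilon_i$. Its reversal, with a sign for each leg on it, is $S_i$, or $S$ if there is only one strand. We write $\overline X:=(-1)^{\deg X}X$.

Let $\calP^u_k$ be the space of primitives in the algebra $\A^u(\uparrow_k)$ of Jacobi diagrams on $k$ strands. By symmetrization~\cite{BN1} we identify it with the space of connected uni-trivalent diagrams with legs coloured by $x_1,\dots,x_k$. Doubling, deletion and reversal then become linear substitutions of the colours. For $p\in\calP^u_k$, let $p^{(j)}$ be the part with $j$ loops, so that $p^{(0)}$ is the tree part. We call $p$, and also $e^p$, \emph{normalized} if $\epsilon_ip=0$ for all $i$. The chord between two strands is $t\in\calP^u_2$, and the chord on one strand is $c\in\calP^u_1$.

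Jacobi diagrams are \emph{invariant}: a diagram on $k$ strands commutes with the sum of the $k$ ways of attaching one more leg to these strands. Hence for $y\in\A^u(\uparrow)$ the elements $y^i$ and $y^{(1\cdots k)}$ are central in $\A^u(\uparrow_k)$. Likewise, attaching further legs to the free end of a diagram on a one-ended skeleton gives zero.

On the w-side we use the following from~\cite[Secs.~3.1--3.3]{WKO2}. The primitives of $\A^{sw}(\uparrow_k)$ form the Lie algebra
\[ \calP^w_k=\ftr^s_k\rtimes(\fa_k\oplus\tder_k). \]
The Abelian ideal $\ftr^s_k$ consists of wheels, that is, of cyclic words of length at least~$2$. The quotient consists of trees with one head, $\fa_k$ being spanned by the short arrows $a_{ii}$. The projection $\pi$ to the quotient has two Lie algebra sections $u$ and $l$, which put the head of a tree above, respectively below, all of its tails. They commute with doubling and with adding strands. Their difference $l-u$ is the divergence of~\cite{AT},
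\[ \dv(q_1,\dots,q_k)=\sum_i\tr\bigl((\partial_iq_i)x_i\bigr),
\qquad\text{where } q=\sum_i(\partial_iq)x_i . \]
The adjoint $X^*:=\overline{S_1\cdots S_kX}$ is an anti-automorphism that fixes wheels and sends $uD$ to $-lD$. So a group-like $X$ is \emph{unitary}, meaning $X^*X=1$, exactly when $\log X$ is in the image of $\frac12(u+l)$.

The map $\alpha\colon\A^u\to\A^{sw}$ sums over all ways to orient a diagram with two incoming edges and one outgoing edge at each internal vertex. Elements of its image are invariant with respect to both heads and tails. Finally, $\pi\alpha(\calP^u_k)=\fa_k\oplus\sder_k$, where $\sder_k$ consists of the tangential derivations that kill $x_1+\dots+x_k$. This last fact is due to Drinfel'd~\cite{Dr2}; see also~\cite{Lev}.

Every group-like element of $\A^{sw}(\uparrow_k)$ is uniquely $e^he^{uD}$ with $h\in\ftr^s_k$, and capping all strands at the top turns it into $e^h$. Thus
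\[ H_k:=\exp u(\fa_k\oplus\tder_k) \]
is the group of those that become trivial when capped. Define an involution $r$ on wheels by $r\tr(x_{i_1}\cdots x_{i_m})=(-1)^m\tr(x_{i_m}\cdots x_{i_1})$.

\begin{lemma}\label{lem:alpha}
Let $p\in\calP^u_k$ and $D=\pi\alpha(p)$. Then
\begin{equation}\label{eq:alpha}
\alpha(p)=\tfrac12(u+l)D+\alpha(p^{(1)})=uD+\tfrac12\dv D+\alpha(p^{(1)}).
\end{equation}
The map $\pi\alpha$ is an isomorphism from trees onto $\fa_k\oplus\sder_k$, the map $\alpha$ is an isomorphism from one-loop diagrams onto $r$-even wheels, and $\dv D$ is $r$-odd. Consequently:
\begin{enumerate}
\item[(a)] $\alpha(p)=0$ if and only if $p^{(0)}=p^{(1)}=0$;
\item[(b)] $\alpha(e^p)$ is unitary if and only if $p^{(1)}=0$;
\item[(c)] $\alpha(e^p)\in H_k$ if and only if $p^{(1)}=0$ and $\dv D=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Counting outgoing edges shows that an admissible orientation of a connected diagram with $j$ loops has $1-j$ heads on the skeleton. So $\alpha(p^{(j)})=0$ for $j\ge2$.

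By IHX the one-loop diagrams are spanned by unoriented wheels, and by AS the unoriented wheels given by cyclic words $h$ and $rh$ are equal. The two orientations of the loop give $h+rh$. This proves the statement on one-loop diagrams.

A tree is oriented by choosing one leg as its head. Forgetting the head returns the tree multiplied by its number of legs, so $\pi\alpha$ is injective on trees. Since $\pi\alpha$ kills loops, trees account for its whole image. Moving the head of a tree past one of its tails costs a wheel, which does not depend on the order of the other legs because tails commute. In a symmetrized tree, each tail on the strand of the head is above the head in half of the terms. Therefore $\alpha(p^{(0)})=\frac12(u+l)D$, which gives~\eqref{eq:alpha}.

For a tree, $\dv D$ is a sum over ordered pairs of distinct legs with the same colour $x_i$. If $y_1,\dots,y_j$ are the Lie words hanging from the path between the two legs, the pair contributes $h=\tr(y_1\cdots y_jx_i)$. The opposite pair contributes $(-1)^j\tr(y_j\cdots y_1x_i)=-rh$. So $\dv D$ is $r$-odd. (This symmetry also appears in the graphical description of the divergence in~\cite{SW}.)

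Now (a) and (b) follow from the first form of~\eqref{eq:alpha}. By the second, $\alpha(e^p)\in H_k$ means $\frac12\dv D+\alpha(p^{(1)})=0$. The summands have opposite parities, which gives (c).
\end{proof}

The spaces $\calP^u_k$ form a complex, with differential
\begin{gather*}
dy=y^2-y^{(12)}+y^1,\qquad df=f^{23}-f^{(12)3}+f^{1(23)}-f^{12},\\
d\phi=\phi^{234}-\phi^{(12)34}+\phi^{1(23)4}-\phi^{12(34)}+\phi^{123},
\end{gather*}
and so on. So do their tree parts, and so do the spaces $\ftr^s_k$. Let $\Alt$ be the signed sum over all permutations of the strands.

\begin{fact}[\cite{Dr1}; see also \cite{BN2,LM}]\label{fact:coh}
In each of these three complexes $\Alt\circ d=0$, and every cocycle on $k$ strands is the sum of a coboundary and an alternating element with exactly one leg of each colour. In particular, a cocycle killed by $\Alt$ is a coboundary.
\end{fact}

Indeed, the part with $m$ legs is $k\mapsto(M\otimes(\Q^k)^{\otimes m})_{\mathfrak S_m}$ for some representation $M$ of the symmetric group, so this is the cohomology of the cobar complex of a symmetric coalgebra. As $\tr(x_1x_2)$ is symmetric, every cocycle in $\ftr^s_2$ is a coboundary.

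\subsection{Expansions of foams}
Let $\Sol$ be the set of KV solutions in the sense of~\cite{AT}. These are the $g\in\exp(\tder_2)$ with $g(x+y)=\log e^xe^y$ whose Jacobian cocycle is $j(g)=h(x)+h(y)-h(\log e^xe^y)$ for some $h\in\ftr_1$, the Duflo function. For group-like $X\in\A^{sw}(\uparrow_2)$ and $C\in\exp(\ftr^s_1)$, put
\[ X_C:=(C^1C^2)^{-1}XC^{(12)},\qquad
\Phi[X]:=\bigl(X^{12}X^{(12)3}\bigr)^{-1}X^{23}X^{1(23)}. \]

\begin{fact}[{\cite[Secs.~4.4--4.6]{WKO2}}]\label{fact:w}
An expansion $Z^w$ of $\wTFo$ takes the value $e^{a_{12}}$ on the positive crossing, values $V$ and $V^{-1}$ on the two generating vertices, and a value $C\in\exp(\ftr^s_1)$ on the cap. This gives a bijection between expansions and group-like pairs $(V,C)$ that satisfy
\begin{align}
V^{12}e^{a_{13}+a_{23}}&=e^{a_{23}}e^{a_{13}}V^{12},\tag{R4}\label{R4}\\
V^*V&=1,\tag{U}\label{U}\\
V_C&\in H_2.\tag{C}\label{C}
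\end{align}
Call $Z^w$ \emph{v-small} if $\log V$ contains no short arrows. Then $Z^w\mapsto\pi(V)^{21}$ is a bijection from the v-small expansions to $\Sol$. The Duflo function is $-2\log C$.
\end{fact}

Here \eqref{C} is the cap equation of~\cite{WKO2}, which says that $VC^{(12)}=C^1C^2$ on two capped strands.

\subsection{Expansions of graphs}
The elements of $\sKTG$ are oriented framed trivalent tangles with one or two ends~\cite[Sec.~4.7]{WKO2}. Each vertex has a cyclic orientation, a sign and a distinguished edge, and the skeleton remembers these. We call the distinguished edge the \emph{stem} and the other two the \emph{branches}.

There are two standard vertices, both with all edges pointing up. The \emph{merge} is positive and has its stem on top. The \emph{split} is negative and has its stem at the bottom. In both we number the branches from left to right. Reversing a branch changes the sign of a vertex and reversing the stem does not. Hence every vertex comes from exactly one standard vertex by reversals, and we call it a merge or a split accordingly. The map $a$ takes merges and splits to the two generating vertices of $\wTFo$, suitably reoriented.

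The operations of $\sKTG$ are:
\begin{itemize}
\item reversal of an edge;
\item unzip of an edge that is the stem of a merge and of a split, which joins the branches with equal numbers;
\item insertion of a two-ended tangle into an edge, of which composition is a special case;
\item disjoint union of two one-ended tangles;
\item sticking a one-ended tangle onto an edge, as a branch of a new vertex.
\end{itemize}
The associated graded structure $\A^u$ consists of chord diagrams on the same skeleta, modulo 4T and vertex invariance (VI).

\begin{fact}[{\cite[Secs.~4.7, 5.2]{WKO2}}]\label{fact:gens}
$\sKTG$ is generated by the strand, the bubble (a split followed by a merge), the two twists (bubbles with one crossing between their branches), the two associators (three strands joining the trees $(12)3$ and $1(23)$), the noose (a merge with its branches joined) and the balloon (a split with its branches joined).
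\end{fact}

Let $Z^u$ be an expansion. Using VI, we regard its value on the associator from $(12)3$ to $1(23)$ as an element $\Phi\in\A^u(\uparrow_3)$, and its value on the positive twist as an element $R\in\A^u(\uparrow_2)$. Its values on the noose and the balloon are $n,b\in\A^u(\uparrow)$. Both loops are oriented so as to leave their vertex along branch~1.

\begin{lemma}\label{lem:rels}
The strand and the bubble have value $1$, the other associator has value $\Phi^{-1}$, and the other twist has value $(R^{21})^{-1}$. Moreover,
\begin{gather}
\Phi^{123}\Phi^{1(23)4}\Phi^{234}=\Phi^{(12)34}\Phi^{12(34)},\label{pent}\\
\begin{aligned}
R^{(12)3}&=\Phi^{123}R^{23}(\Phi^{132})^{-1}R^{13}\Phi^{312},\\
R^{1(23)}&=(\Phi^{123})^{-1}R^{12}\Phi^{213}R^{13}(\Phi^{231})^{-1}.
\end{aligned}\label{hex}
\end{gather}
Both $\Phi$ and $R$ are normalized, $\Phi$ has no term of degree one, and $R=1+t/2+\cdots$. The product $nb$ depends only on $\Phi$ and has no term of degree one.
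\end{lemma}

\begin{proof}
Most of this is in~\cite[Sec.~4.7]{WKO2}, and we recall the reasons. The values of the strand and the bubble are invertible idempotents. Close a parenthesized braid by a tree of splits below and a tree of merges above. Composition of braids then becomes composition followed by unzips. Doubling a strand becomes the insertion of a bubble, and adding a strand becomes insertion into a bubble. The usual isotopies now give the two inverses, \eqref{pent} and~\eqref{hex}.

Let $G$ be a twist or an associator. Its strand $i$ is a branch at both ends. Insert into this strand the disjoint union of a balloon and a noose. The result is also obtained by sticking a balloon and a noose onto $G$ with strand $i$ removed, which is a strand or a bubble. Compute $Z^u$ in both ways, and delete the balloon and the noose with their stems from the resulting diagrams. This gives $\epsilon_iZ^u(G)=1$.

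It follows that in degree one $\Phi$ vanishes and $R$ is a multiple of $t$. The difference of the two twists represents $t$, so the multiple is $\frac12$. Finally, straightening a zigzag shows that $nb$ is inverse to the value of an associator placed on the three segments of the zigzag.
\end{proof}

\begin{warning}
In~\cite{WKO2} the symmetry $\Phi^{321}=\Phi^{-1}$ is also listed among the properties of an associator. It follows from~\eqref{hex} if $R=e^{t/2}$. It is not forced by the operations of $\sKTG$, since a general twisting as in Section~\ref{sec:twist} destroys it, and we do not use it. The case $R=e^{t/2}$ is singled out in Corollary~\ref{cor:sym}.
\end{warning}

From the compatibility theorem of Bar-Natan and Dancso we need only the existence of one pair, which will serve as a base point.

\begin{fact}[{\cite[Secs.~4.7, 4.8]{WKO2}}]\label{fact:base}
There is a compatible pair of expansions $(Z^u_0,Z^w_0)$ for which $\Phi_0=\exp(\pm\frac1{24}[t^{12},t^{23}]+\cdots)$ is horizontal, $R_0=e^{t/2}$ and $n_0b_0=\nu$.
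\end{fact}

We fix such a pair and write $V_0$ for its vertex value.

\section{Comparing Expansions of Knotted Graphs}\label{sec:twist}

\secsummary{We modify an expansion of $\sKTG$ at its vertices and along its chords, and show that every other expansion is reached in this way. The possible values of the noose are read off from the proof.}

\subsection{Twistings and substitutions}

\begin{definition}
Let $F\in\A^u(\uparrow_2)$ be group-like and normalized. The \emph{twisting} $T_F\colon\A^u\to\A^u$ places $F$ on the branches of every merge and $F^{-1}$ on the branches of every split, immediately next to the vertex. If branch $i$ is reversed, $S_i$ is applied first.

Let $\tau=t+(\text{higher degrees})\in\calP^u_2$ have exactly one leg of each colour and satisfy $\tau^{21}=\tau$. The \emph{substitution} $\theta_\tau\colon\A^u\to\A^u$ replaces every chord of a chord diagram by $\tau$.
\end{definition}

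Insertions of this kind are familiar from the work of Vogel~\cite{Vo}. A connected two-legged diagram of degree $m$ has $m-1$ loops. So $\tau=t+\kappa w+\cdots$, where $w$ is the wheel with two legs, $\kappa=\kappa(\tau)$ is a scalar, and the other terms have at least two loops. By Lemma~\ref{lem:alpha},
\begin{equation}\label{eq:kappa}
\kappa(\tau)=0\iff\alpha\theta_\tau=\alpha .
\end{equation}

\begin{lemma}\label{lem:G}
The operators $T_F\theta_\tau$ are well defined and form a group $\G$, which acts on the set of expansions of $\sKTG$ by composition.
\end{lemma}

\begin{proof}
The map $T_F$ respects 4T trivially, and it respects VI because $F$ is invariant. It commutes with reversals, insertions and disjoint unions by construction. After an unzip, each leg on the unzipped edge is summed over the two new strands. Such sums commute with $F$, so the factors $F$ and $F^{-1}$ from the two ends cancel. At the vertex created by a stick-on, terms of $F^{\pm1}$ with legs on the new branch vanish by invariance, which leaves $\epsilon_iF^{\pm1}=1$.

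The map $\theta_\tau$ takes 4T to the relation $[\tau^{12},\tau^{13}+\tau^{23}]=0$, which holds by invariance. Since $\tau$ has one leg at each end of the chord it replaces, $\theta_\tau$ respects VI and commutes with all the operations, and also with doubling and deletion of strands.

Both maps preserve group-like elements and are the identity modulo higher degrees. So they are invertible and take expansions to expansions. Having one leg of each colour means being additive under the doubling of either strand, and $\theta_\tau^{\pm1}$ preserve this property. The group property now follows from
\begin{equation}\label{eq:group}
T_{F'}T_F=T_{FF'},\qquad\theta_\tau T_F=T_{\theta_\tau(F)}\theta_\tau,\qquad
\theta_\tau\theta_{\tau'}=\theta_{\theta_\tau(\tau')}.\qedhere
\end{equation}
\end{proof}

For a diagram $X$ on two strands, let $\cl X$ be $S_1X$ with its bottom ends joined, and let $\cl'X$ be $S_2X$ with its top ends joined. The values of $T_FZ^u$ on the generators are
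\begin{equation}\label{eq:twisted}
\bigl(F^{12}F^{(12)3}\bigr)^{-1}\Phi\,F^{23}F^{1(23)},\qquad F^{-1}RF^{21},\qquad
n\cl(F),\qquad b\cl'(F^{-1}).
\end{equation}
An important special case is $F=e^{dy}$ with $y\in\calP^u_1$. By invariance this twisting does not change $\Phi$ or $R$, and it acts on the other two values by
\begin{equation}\label{eq:cob}
n\mapsto ne^{y+Sy},\qquad b\mapsto be^{-y-Sy}.
\end{equation}

\subsection{Transitivity and the noose}

\begin{proposition}\label{prop:trans}
The group $\G$ acts simply transitively on the expansions of $\sKTG$. One has $T_F\theta_\tau=1$ exactly when $\tau=t$ and $F=e^{dy}$ with $Sy=-y$.
\end{proposition}

\begin{proof}
The values of an expansion span a dense subspace of $\A^u$, so the action is free.

Suppose that expansions $Z$ and $Z'$ agree below degree $m\ge1$, and let $\delta(G)$ be the degree $m$ part of $Z'(G)-Z(G)$. The map $\delta$ commutes with reversals and unzips and is additive under the binary operations. Let $\phi$, $\rho$ and $\eta$ be its values on the associator, the twist and the noose. They are primitive, and the first two are normalized. If $m=1$, then $\phi=\rho=0$ by Lemma~\ref{lem:rels}. We remove the three differences in turn, by modifying $Z$ in degrees $\ge m$.

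\emph{Step 1: the associator.} Equations \eqref{pent} and \eqref{hex} give $d\phi=0$ and
\[ \rho^{(12)3}-\rho^{13}-\rho^{23}=\phi^{123}-\phi^{132}+\phi^{312}. \]
The left side is symmetric in strands 1 and 2. Antisymmetrizing in these strands gives $\Alt\phi=0$, so $\phi=df$ by Fact~\ref{fact:coh}. The element $f$ is normalized, because $0=\epsilon_2df=f(0,x_3)-f(x_1,0)$. By~\eqref{eq:twisted}, replacing $Z$ by $T_{e^f}Z$ makes $\phi=0$.

\emph{Step 2: the twist.} Now \eqref{hex} says that $\rho$ is additive in each strand, so it has one leg of each colour. Put $f=\frac14(\rho^{21}-\rho)$ and $\tau=t+\rho+\rho^{21}$. In degree $m$, the operator $T_{e^f}\theta_\tau$ changes $R$ by $f^{21}-f+\frac12(\rho+\rho^{21})=\rho$. It does not change $\Phi$ in that degree, since $df=0$ and $\Phi$ has no term of degree one. So we may assume that $\rho=0$ as well.

\emph{Step 3: the noose.} We claim that $S\eta=\eta$. Compose the reversed noose with either of the two twists and unzip the connecting edge.\footnote{The branches in this unzip are not all oriented the same way. As in~\cite[Sec.~4.7]{WKO2}, one first inserts bubbles into them, after which they can be reversed independently. A bubble has value $1$, and it is removed from a diagram by deleting one of its two strands.} This gives two graphs $N_\pm$, each a merge whose branches cross once before they are joined. Since $\delta$ vanishes on both twists, $\delta(N_\pm)=S\eta$.

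On the other hand, $N_\pm$ are obtained from the noose by inserting kinks of opposite signs. Opposite kinks compose to the trivial strand, so their $\delta$-values are $\pm\zeta$ for some $\zeta$. Hence $\eta+\zeta=S\eta=\eta-\zeta$, which proves the claim. By~\eqref{eq:cob}, twisting by $e^{d\eta/2}$ now makes $\eta=0$ without disturbing $\Phi$ and $R$.

By Lemma~\ref{lem:rels} and Fact~\ref{fact:gens}, $Z$ and $Z'$ now agree through degree $m$. The successive modifications converge in $\G$, so the action is transitive.

If $Sy=-y$, then $T_{e^{dy}}$ fixes the values of all the generators, so it is the identity. Conversely, let $T_F\theta_\tau=1$. Take the lowest degree in which $\log F$ or $\tau-t$ is non-zero, and let $f$ and $\sigma$ be their components in that degree. The associator gives $df=0$, and the twist gives $\frac12\sigma+f^{21}-f=0$. As $\sigma$ is symmetric, $\sigma=0$ and $f=f^{21}$. So $f=dy$ by Fact~\ref{fact:coh}, and the noose gives $y+Sy=0$. Divide $F$ by the central element $e^{dy}$ and repeat.
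\end{proof}

\begin{theorem}\label{thm:noose}
Let $\Phi$ and $R=1+t/2+\cdots$ be normalized group-like solutions of \eqref{pent} and~\eqref{hex}. Then some expansion of $\sKTG$ has these values. If $n$ is its value on the noose, then the expansions with the same $\Phi$ and $R$ correspond bijectively to the noose values
\[ ne^y,\qquad y\in\calP^u_1,\quad Sy=y . \]
The condition $Sy=y$ says that $y$ is a series of diagrams with even numbers of legs.
\end{theorem}

\begin{proof}
Steps 1 and 2 use only the stated properties of $\Phi$ and $R$. Applied to $Z^u_0$ in every degree, they produce an expansion with these values. Twisting it by $e^{dy/2}$ gives the noose value $ne^y$. Conversely, when two expansions have the same $\Phi$ and $R$, only Step~3 is needed to pass from one to the other, so their noose values differ as stated. An expansion is determined by $\Phi$, $R$ and $n$, by Lemma~\ref{lem:rels} and Fact~\ref{fact:gens}.
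\end{proof}

\section{Compatible Expansions}\label{sec:main}

\secsummary{We state the classification of compatible pairs and the criterion for compatibility. After three lemmas on how pairs move, we use unitarity to control the one-loop terms and then solve the cap equation.}

\subsection{The statements}
Let $\E$ be the set of compatible pairs of expansions $(Z^u,Z^w)$. Define
\[ \K:=\{T_F\theta_\tau\ :\ \text{all terms of $\log F$ and of $\tau-t$ have at least two loops}\}. \]
By Lemma~\ref{lem:alpha}(a), the conditions say that $\alpha(F)=1$ and $\kappa(\tau)=0$. So $\K$ is a subgroup of $\G$, by \eqref{eq:kappa} and~\eqref{eq:group}. The only redundancy in its parameters is the one described in Proposition~\ref{prop:trans}.

\begin{theorem}\label{thm:main}
In every compatible pair $Z^w$ is v-small, so there is a map $\E\to\Sol$. This map is onto, and $\K$ acts simply transitively on each of its fibres.

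Explicitly, let $V$ be the vertex value that corresponds to any KV solution. There is a unique normalized series of trees $f\in\calP^u_2$ with $\alpha(f)=\log(V_0^{-1}V)$. The expansions of $\sKTG$ compatible with this solution are exactly
\[ g\,T_{e^f}Z^u_0,\qquad g\in\K . \]
In particular, $\E\cong\Sol\times\K$.
\end{theorem}

\begin{theorem}\label{thm:criterion}
An expansion $Z^u$ of $\sKTG$ has a compatible expansion $Z^w$ of $\wTFo$ if and only if
\begin{enumerate}
\item[(i)] $(\log\Phi)^{(1)}=0$ and $\dv\pi\alpha(\log\Phi)=0$, and
\item[(ii)] $(\log n)^{(1)}=(\log b)^{(1)}$.
\end{enumerate}
In that case $Z^w$ is unique. Given {\rm(i)}, condition {\rm(ii)} is equivalent to $(\log n)^{(1)}=\frac12(\log\nu)^{(1)}$.
\end{theorem}

Both conditions have a useful form in terms of arrow diagrams. By Lemma~\ref{lem:alpha}(c),
\[ \text{(i)}\iff\alpha(\Phi)\in H_3 , \]
so (i) says that the associator becomes trivial when its three strands are capped. Horizontal associators have this property, because $\alpha(t^{ij})=a_{ij}+a_{ji}$ lies in the Lie algebra $u(\tder_3)$.

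Next, the tree parts of $\log n$ and $\log b$ are multiples of $c$, and by Lemma~\ref{lem:rels} they are opposite. The one-loop parts are wheels of even degree. Hence
\[ \text{(ii)}\iff\alpha(b)=\overline{\alpha(n)} . \]
We will use this together with the identity
\begin{equation}\label{eq:cl}
\cl'(X^*)=\overline{\cl X},\qquad X\in\A^{sw}(\uparrow_2).
\end{equation}
It holds because both sides run backwards along strand 1 of $X$ and then forwards along strand 2, and both carry the sign $(-1)^{\deg X}$ times a sign for each leg on strand~1.

\subsection{Moving a compatible pair}

\begin{lemma}\label{lem:values}
If $(Z^u,Z^w)$ is compatible, then $Z^w$ is v-small and
\[ \alpha(\Phi)=\Phi[V],\quad\alpha(R)=V^{-1}e^{a_{12}}V^{21},\quad
\alpha(n)=\cl V,\quad\alpha(b)=\cl'(V^{-1}). \]
\end{lemma}

\begin{proof}
The right sides are the values of $Z^w\circ a$ on the four generators. If the short arrows in $\log V$ are $\lambda a_{11}+\mu a_{22}$, then the degree one part of $\Phi[V]$ is
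\[ -\lambda(a_{11}+a_{12}+a_{21})+\mu(a_{33}+a_{23}+a_{32}). \]
As $\Phi$ has no term of degree one, $\lambda=\mu=0$.
\end{proof}

\begin{lemma}\label{lem:move}
Let $(Z^u,Z^w)$ be compatible, with vertex value $V$. Let $T_F\theta_\tau\in\G$ have $\kappa(\tau)=0$. If $\tilde Z^w$ is an expansion of $\wTFo$ with vertex value $V\alpha(F)$, then $(T_F\theta_\tau Z^u,\tilde Z^w)$ is compatible.
\end{lemma}

\begin{proof}
The element $\alpha(F)$ is invariant for heads and for tails. So inserting $\alpha(F)^{\pm1}$ next to the vertices respects VI, and defines an operator $T_{\alpha F}$ on arrow diagrams with $T_{\alpha F}\alpha=\alpha T_F$.

For $G\in\sKTG$, the foam $aG$ is wired together from crossings and vertices, with no caps. The expansions $Z^w$ and $\tilde Z^w$ agree on crossings, and on vertices they differ by exactly this insertion. By~\eqref{eq:kappa},
\[ \tilde Z^w(aG)=T_{\alpha F}Z^w(aG)=T_{\alpha F}\,\alpha Z^u(G)=\alpha T_F\theta_\tau Z^u(G).\qedhere \]
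\end{proof}

\begin{lemma}\label{lem:trees}
If $V$ and $V'$ are the vertex values of v-small expansions, then $V'=V\alpha(e^f)$ for a unique normalized series of trees $f\in\calP^u_2$.
\end{lemma}

\begin{proof}
Let $p=\log(V^{-1}V')$ and $D=\pi(p)$. By \eqref{R4} for $V$ and for $V'$, the element $p^{12}$ commutes with $a_{13}+a_{23}$. Applying $\pi$ to this commutator gives $D(x_1+x_2)=0$. By v-smallness $D$ has no component in $\fa_2$, so $D\in\sder_2$.

By Lemma~\ref{lem:alpha}, $D=\pi\alpha(f)$ for a unique series of trees $f$. It is normalized, since the only non-zero trees of a single colour are the chords $c^1$ and $c^2$, which map to $\fa_2$. By~\eqref{U}, $e^p$ is unitary. Hence $p=\frac12(u+l)D=\alpha(f)$.
\end{proof}

\subsection{What unitarity forces}

\begin{proposition}\label{prop:unitary}
Let $Z^u=T_F\theta_\tau Z^u_0$. If $\alpha(\Phi)$ is unitary, then $\kappa(\tau)=0$. If {\rm(ii)} holds as well, then $\alpha(F)$ is unitary.
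\end{proposition}

\begin{proof}
The base point satisfies both hypotheses, by Lemma~\ref{lem:values}, \eqref{U} and~\eqref{eq:cl}. By \eqref{eq:twisted} and~\eqref{eq:cl}, each hypothesis is preserved by a twisting whose $\alpha$-image is unitary.

Write $F=F_1F_2$ with $F_2=\exp\bigl((\log F)^{(0)}\bigr)$. Then $\alpha(F_2)$ is unitary and $T_F=T_{F_2}T_{F_1}$, so we may assume that $F=F_1$. Now $\pi\alpha(F)=1$, so $\log F$ has no tree part, and $\alpha(F)=e^h$ for a normalized $r$-even $h\in\ftr^s_2$. We must show that $\kappa=0$, and that (ii) implies $h=0$.

The coefficient of $\tr(x_1x_2^{m-1})$ in $d\tr(x^m)$ is $-m$. So there is a series $y\in\calP^u_1$ of even wheels such that
\[ h':=h-\alpha(dy) \]
has coefficient $0$ on $\tr(x_1x_2^{m-1})$ for all even $m$. In particular, $h'$ starts in degree at least~3. Twisting by $e^{dy}$ does not change the associator, so
\begin{equation}\label{eq:Phih}
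\alpha(\Phi)=e^{-h'^{\,12}-h'^{\,(12)3}}\;\alpha(\theta_\tau\Phi_0)\;e^{h'^{\,23}+h'^{\,1(23)}} .
\end{equation}
The adjoint negates both $\log\alpha(\Phi)$ and $\log\alpha(\Phi_0)$, and it fixes wheels. Therefore any homogeneous component of their difference that consists of wheels must vanish.

Consider degree 3. There $\theta_\tau$ changes $\log\Phi_0$ by $\pm\frac\kappa{24}\bigl([w^{12},t^{23}]+[t^{12},w^{23}]\bigr)$. Up to overall signs, $\alpha(w)=2\tr(x_1x_2)$, and $\alpha(t^{ij})$ acts on wheels by the derivation $x_i\mapsto[x_i,x_j]$, $x_j\mapsto[x_j,x_i]$. So the $\alpha$-image of the sum of the two brackets is a non-zero multiple of
\[ -\tr(x_1[x_2,x_3])+\tr([x_2,x_1]x_3)=-2\tr(x_1[x_2,x_3]). \]
Thus \eqref{eq:Phih} gives $dh'_3+\kappa\lambda\tr(x_1[x_2,x_3])=0$ with $\lambda\ne0$. The last wheel is non-zero and alternating, so applying $\Alt$ gives $\kappa=0$.

Now $\alpha(\theta_\tau\Phi_0)=\alpha(\Phi_0)$. Suppose that $h'\neq0$, with lowest term $h'_m$. Then \eqref{eq:Phih} gives $dh'_m=0$, so $h'_m$ is a multiple of $d\tr(x^m)$ by Fact~\ref{fact:coh}. For odd $m$ this is impossible because $h'$ is $r$-even. For even $m$ it is excluded by the choice of $y$. Hence $h=\alpha(dy)$.

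By~\eqref{eq:cob}, $\alpha(n)=\alpha(n_0)e^{2\alpha(y)}$ and $\alpha(b)=\alpha(b_0)e^{-2\alpha(y)}$. As (ii) holds for $Z^u_0$, it holds for $Z^u$ only if $\alpha(y)=0$, and then $h=0$.
\end{proof}

\subsection{The cap equation}

\begin{lemma}\label{lem:cap}
Let $V\in\A^{sw}(\uparrow_2)$ be group-like, with $\Phi[V]$ in the image of $\alpha$. Then \eqref{C} has a solution $C$ if and only if $\Phi[V]\in H_3$, and the solution is unique.
\end{lemma}

\begin{proof}
Cancelling the inner factors gives, for every $C$,
\[ \Phi[V_C]=(C^{(123)})^{-1}\,\Phi[V]\,C^{(123)}=\Phi[V], \]
where the second equality is the invariance of the image of $\alpha$. Doubling and adding strands take $H_2$ into $H_3$. So $V_C\in H_2$ implies $\Phi[V]\in H_3$.

Conversely, let $\Phi[V]\in H_3$. Suppose that $C$ has been chosen so that $V_C=e^hX$, with $X\in H_2$ and with $h=h_m+\cdots\in\ftr^s_2$ starting in degree $m$. For $m=2$ we can take $C=1$. Moving the wheels to the bottom gives
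\[ \Phi[V_C]=e^{dh_m+\cdots}\,\Phi[X],\qquad\Phi[X]\in H_3 . \]
Hence $dh_m=0$, and $h_m=dz$ for some $z\in\ftr^s_1$ of degree $m$. Replacing $C$ by $Ce^z$ removes $h_m$. In the limit we get a solution.

If $C$ and $C'$ are two solutions, the lowest term $z$ of $\log C'-\log C$ has $dz=0$. But $d\tr(x^m)\ne0$ for $m\ge2$, so $C=C'$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
\emph{Necessity.} If $Z^w$ is compatible with $Z^u$, then $\alpha(\Phi)=\Phi[V]\in H_3$ by Lemmas~\ref{lem:values} and~\ref{lem:cap}. This is (i). Also $\alpha(b)=\cl'(V^*)=\overline{\cl V}=\overline{\alpha(n)}$, which is (ii).

\emph{Sufficiency.} By Proposition~\ref{prop:trans}, $Z^u=T_F\theta_\tau Z^u_0$. By (i) and Lemma~\ref{lem:alpha}(b), $\alpha(\Phi)$ is unitary. So Proposition~\ref{prop:unitary} shows that $\kappa(\tau)=0$ and that $\alpha(F)$ is unitary. Put
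\begin{equation}\label{eq:V}
V:=V_0\,\alpha(F).
\end{equation}
Then $V$ satisfies~\eqref{U}. It satisfies \eqref{R4} because $\alpha(F)^{12}$ commutes with $a_{13}+a_{23}$, by invariance. Invariance also lets $\alpha(F)^{12}$ pass $V_0^{(12)3}$ and $\alpha(F)^{23}$ pass $V_0^{1(23)}$. So \eqref{eq:twisted} and \eqref{eq:kappa} give $\Phi[V]=\alpha(\Phi)$, which is in $H_3$ by (i). Lemma~\ref{lem:cap} provides a solution $C$ of~\eqref{C}. The pair $(V,C)$ defines an expansion $Z^w$ by Fact~\ref{fact:w}, and it is compatible with $Z^u$ by Lemma~\ref{lem:move}.

\emph{Uniqueness.} Let $V$ and $V'$ be the vertex values of two expansions compatible with $Z^u$. By Lemmas~\ref{lem:values} and~\ref{lem:trees}, $V'=V\alpha(e^f)$ for a normalized series of trees $f$. By Lemma~\ref{lem:move}, $\alpha T_{e^f}Z^u=\alpha Z^u$.

Suppose that $f\ne0$, with lowest term $f_m$. If $m=1$, then $f_1=st$ with $s\neq0$. This changes the noose in degree one by $-sc$, and $\alpha(c)\neq0$, a contradiction. If $m\ge2$, the associator gives $\alpha(df_m)=0$, so $df_m=0$. Since $f_m$ has at least three legs, it is the coboundary of a combination of one-coloured trees of degree $m$. Those vanish by AS, again a contradiction. Hence $V=V'$, and the cap values agree by Lemma~\ref{lem:cap}.

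\emph{The last assertion.} Close $FF^{-1}=1$ at both ends to a circle. Since diagrams on a circle and on a line are the same~\cite{BN1}, we get $\cl(F)\cdot S\cl'(F^{-1})=1$. On one strand $\alpha S=\alpha$, because $c$ and the even wheels have even numbers of legs. So twistings do not change $\alpha(nb)$. Under (i) we have $\kappa(\tau)=0$, and therefore $\alpha(nb)=\alpha(n_0b_0)=\alpha(\nu)$. Thus $(\log n)^{(1)}+(\log b)^{(1)}=(\log\nu)^{(1)}$, which gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The v-smallness is in Lemma~\ref{lem:values}. Let $Z^w$ correspond to an arbitrary KV solution, with vertex value $V$. Lemma~\ref{lem:trees} gives the series $f$ with $V=V_0\alpha(e^f)$, and $T_{e^f}Z^u_0$ is compatible with $Z^w$ by Lemma~\ref{lem:move}. So $\E\to\Sol$ is onto. The same lemma shows that $\K$ preserves the fibre over $Z^w$, and it acts freely by Proposition~\ref{prop:trans}.

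Let $Z^u=T_F\theta_\tau Z^u_0$ be any member of this fibre. It satisfies (i) and (ii). The sufficiency proof shows that $\kappa(\tau)=0$ and that \eqref{eq:V} is the vertex value of an expansion compatible with $Z^u$. By uniqueness, $\alpha(F)=V_0^{-1}V=\alpha(e^f)$. By~\eqref{eq:group},
\[ Z^u=T_{F'}\theta_\tau\,T_{e^f}Z^u_0,\qquad\text{where }F'=\theta_\tau(e^{-f})\,F. \]
Here $\alpha(F')=\alpha(e^{-f})\alpha(F)=1$, so $T_{F'}\theta_\tau\in\K$.
\end{proof}

\begin{remark}
The vertex values $Ve^{s(a_{12}+a_{21})}$, $s\in\Q$, give distinct KV solutions with the same values on associators and twists. If $V$ is compatible with $Z^u$, they are compatible with the expansions $T_{e^{st}}Z^u$, whose noose values are $ne^{-sc}$. So in the correspondence of~\cite[Sec.~4.8]{WKO2} between compatible expansions and solutions of the twist and associator equations, the degree one term of $n$ should be left free. Fixing it selects one point of this line.
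\end{remark}

\section{Odds and Ends}\label{sec:odds}

\subsection{Symmetric solutions}
A KV solution is \emph{symmetric} if its vertex value satisfies the twist equation $V^{-1}e^{a_{12}}V^{21}=\alpha(e^{t/2})$; see~\cite[Sec.~8]{AT} and~\cite[Sec.~4.8]{WKO2}.

\begin{corollary}\label{cor:sym}
A KV solution is symmetric if and only if it is compatible with an expansion of $\sKTG$ that has $R=e^{t/2}$.
\end{corollary}

\begin{proof}
One direction is in Lemma~\ref{lem:values}. For the other, take $T_{e^f}Z^u_0$ as in Theorem~\ref{thm:main}. The chord $t=-\frac12dc$ is central, so this expansion has $R=e^{t/2}e^{-f}e^{f^{21}}$. The twist equation gives $\alpha(f)=\alpha(f^{21})$. As $\alpha$ is injective on trees, $f=f^{21}$ and $R=e^{t/2}$.
\end{proof}

\subsection{Examples}
Horizontality is not necessary for compatibility, but neither (i) nor (ii) can be dropped.

\begin{example}
Let $\tau=t+\sigma$, where $\sigma$ is a chord with $j\ge2$ loops inserted in series. Then $\theta_\tau\in\K$, so $\theta_\tau Z^u_0$ is compatible with $Z^w_0$. In the $\mathfrak{sl}_2$ weight system each inserted loop acts as a non-zero scalar, so $\theta_\tau\Phi_0$ differs from $\Phi_0$ in degree $j+2$. The two have the same image under $\pi\alpha$, which is injective on horizontal group-like elements~\cite[Prop.~3.11]{AT}. So $\theta_\tau\Phi_0$ is not horizontal. Varying $j$ shows that $\K$ is infinite dimensional.
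\end{example}

\begin{example}
Let $f$ be the tree of degree 5 that consists of a path between two legs of colour $x_2$, with four legs of colour $x_1$ attached to it. The expansion $T_{e^f}Z^u_0$ satisfies (ii) and has $(\log\Phi)^{(1)}=0$. The wheel $\dv\pi\alpha(f)$ contains $\pm2\tr(x_1^4x_2)$ and has degree at most 2 in $x_2$. So it is not a multiple of $d\tr(x^5)$, and hence it is not a cocycle. It follows that $\dv\pi\alpha(\log\Phi)\ne0$ in degree 5, and there is no compatible $Z^w$.
\end{example}

\begin{example}
By Theorem~\ref{thm:noose} we may keep $\Phi_0$ and $R_0$ and multiply $n_0$ by the exponential of a wheel with two legs. The associator is still horizontal, but (ii) fails, and there is no compatible $Z^w$.
\end{example}

\subsection{Foams with wens}
The classification extends to the structure $\wTF\supset\wTFo$ of foams with wens. By~\cite[Sec.~4.4]{WKO2}, its expansions are given by group-like $V$, $C$ and $W$, where the value $W$ of the wen is the exponential of a series of odd wheels. The equations are \eqref{R4}, \eqref{C},
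\[ V^*W^1W^2V=W^{(12)},\qquad\text{and}\qquad(\log C)_{\rm odd}=-\tfrac12\log W . \]
In~\cite{WKO2} they are solved under the assumption $W=1$. Let $\Sol^{\rm ev}$ be the set of KV solutions with even Duflo function.

\begin{proposition}
The compatible pairs of expansions for $\sKTG\to\wTF$ are in bijection with $\Sol^{\rm ev}\times\K\times\{W\}$, where $\log W$ is an arbitrary series of odd wheels in $\ftr^s_1$.
\end{proposition}

\begin{proof}
Put $Y=W^{1/2}$, and define $V'$ and $C'$ by $V=V'_Y$ and $C'=YC$. Since tails commute, \eqref{R4} holds for $V$ exactly when it holds for $V'$. Since wheels are self-adjoint, the equation $V^*W^1W^2V=W^{(12)}$ is \eqref{U} for $V'$. Also $V_C=V'_{C'}$, and the last equation says that $\log C'$ is even. So an expansion $Z$ of $\wTF$ amounts to a free choice of $W$ together with an expansion $Z'$ of $\wTFo$ whose cap value is even.

By Theorem~\ref{thm:main}, it remains to see that $Z$ and $Z'$ are compatible with the same expansions $Z^u$. As $SY=Y^{-1}$, the value $Z(aG)$ is obtained from $Z'(aG)$ by putting $Y$ on each half-edge that leaves a vertex and $Y^{-1}$ on each half-edge that enters one. A wheel on a single strand commutes with all heads and tails, so these factors cancel along every internal edge. If either $Z(aG)$ or $Z'(aG)$ is in the image of $\alpha$, then the factors left at the ends of $G$ act trivially on it by invariance, and the two values agree.
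\end{proof}

\section{Glossary of notation}

{\small\noindent
\begin{tabular}{@{}lll}
$\alpha$, $\pi$ & sum over orientations; projection to trees & 2.1\\
$\epsilon_i$, $S_i$ & deletion and reversal of a strand & 2.1\\
$\theta_\tau$, $\kappa(\tau)$ & substitution; its one-loop coefficient & 3.1\\
$\Phi$, $R$, $n$, $b$ & values of $Z^u$ on the associator, twist, noose, balloon & 2.3\\
$\Phi[X]$, $X_C$ & associator of a vertex value; vertex value corrected by caps & 2.2\\
$\cl$, $\cl'$ & closures of two strands at the bottom and at the top & 3.1\\
$\E$, $\K$ & compatible pairs; the group acting on the fibres & 4.1\\
$\G$, $T_F$ & all modifications of $Z^u$; twisting & 3.1\\
$H_k$ & group-like elements that are trivial when capped & 2.1\\
$p^{(j)}$, $r$ & part with $j$ loops; signed reversal of wheels & 2.1\\
$u$, $l$ & head above, or below, all tails & 2.1\\
$V$, $C$ & values of $Z^w$ on the vertex and the cap & 2.2
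\end{tabular}}

\end{document}
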